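\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}
\title{A two-weight theorem for potentials on products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the $L^2$ two-weight inequality for potentials with a product kernel on a product of $n$ trees, when one measure is a product and the other is arbitrary. No doubling or Muckenhoupt hypothesis is imposed. The answer consists of $2^n$ testing conditions, none of which can be omitted. For $n=1$ this is the theorem of Sawyer and of Nazarov, Treil and Volberg, and the box theorem of \cite{PP} is a limiting case. As an application, we solve the same two-weight problem for multiparameter Riesz potentials and Poisson integrals. Finally, we show that without the product hypothesis the problem on the bi-tree contains the Carleson embedding problem for every finite family of sets.
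\end{abstract}

\maketitle

\section{Introduction and main results}

Does Sawyer's two-weight theorem have a counterpart in several parameters? We prove that it does, in $L^2$ and with any number of parameters, as soon as one of the two measures is a product.

Let $T^n=T_1\times\cdots\times T_n$, where each $T_j$ is a finite rooted tree. Write $\beta\le\alpha$ if each $\beta_j$ is $\alpha_j$ or one of its descendants, and put $D_\alpha=\{\beta:\beta\le\alpha\}$. Given a weight $w\ge0$ and measures $\sigma,\mu$ on the vertices, we study the inequality
\begin{equation}\label{eq:TW}
\int|\A f|^2\,d\mu\le C\int|f|^2\,d\sigma,
\qquad
\A f=\sum_{\alpha\in T^n}w(\alpha)\Big(\int_{D_\alpha}f\,d\sigma\Big)\ind_{D_\alpha}.
\end{equation}
For a product weight $w$, this is the dyadic model of fractional and Poisson integrals with product kernels.

In one parameter it suffices to test $\A$ and its adjoint on the functions $\ind_{D_\alpha}$. Sawyer \cite{S88} proved this for fractional and Poisson integrals. The dyadic form is the bilinear embedding theorem of Nazarov, Treil and Volberg \cite{NTV}; see also \cite{LSU,Treil}. These proofs use covering lemmas, stopping times or Bellman functions, which are not available for overlapping rectangles.

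In several parameters, two special situations are understood, and their answers differ. The first concerns averages with respect to a product measure. Here rectangles do not suffice, by Carleson's example \cite{Carleson}, and the right condition is that of Chang \cite{Chang} on unions of rectangles. The second is the Carleson embedding
\begin{equation}\label{eq:CE}
\sum_{\alpha}w(\alpha)\Big|\int_{D_\alpha}f\,d\mu\Big|^2\le[w,\mu]_{\rm CE}\int|f|^2\,d\mu
\end{equation}
with a product weight, which governs the Dirichlet space of the polydisc. Here testing on single boxes suffices. This was shown for $n=2$ in \cite{AMPVZ}, for $n=3$ in \cite{MPVZ}, and for all $n$ by Paparizos and Psaromiligkos \cite{PP}. In both situations the operator is a tensor product, acts on $L^2$ of a product measure, and is measured against an arbitrary measure. Inequality \eqref{eq:TW} with product $w$ and $\sigma$ is their common generalization.

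For product fractional integrals, the case of two product weights follows by iteration \cite{SW}. Other results impose power weights \cite{SW}, reverse doubling \cite{TY}, Muckenhoupt conditions \cite{SW,WWW} or bump conditions \cite{SunWang}. We know of no earlier characterization, for equal exponents, that allows an arbitrary product measure on one side and an arbitrary measure on the other.

The obvious extension of Sawyer's theorem is false. Testing $\A$ and $\A^*$ on the indicators of \emph{all} sets is insufficient, even for two product measures (Remark~\ref{rem:sets}). Instead, one must choose between the direct and the dual test separately in each coordinate. Theorem~\ref{thm:main} shows that the resulting $2^n$ conditions are necessary and sufficient. They involve unions of rectangles in the direct coordinates, as in \cite{Chang}, and a single box in the dual coordinates, as in \cite{PP}.

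The proof begins with an exact martingale identity that expands $|\A f|^2$ into paraproducts. It is related to the use of sweeps by Blasco and Pott \cite{BP}. The mixed paraproducts are controlled by the trace argument of \cite[Lemma~2.2]{PP}. The remaining ones are controlled by a majorant of Chang's type, whose square is a positive combination of indicators of the test sets.

Our results concern positive kernels and the exponent $2$. We do not treat $p\ne2$. Nor do we treat Carleson measures for the holomorphic Hardy space of the polydisc, for which Chang's condition has been announced not to be necessary \cite{LPR}.

\subsection*{Local potentials and the testing conditions}

Assume that $w=\prod_jw_j$ and $\sigma=\sigma_1\times\cdots\times\sigma_n$, with arbitrary nonnegative factors. For $S\subseteq[n]=\{1,\dots,n\}$ let $\T_S=\prod_{j\in S}T_j$, and write vertices as $(a,v)\in\T_S\times\T_{S^c}$. The letters $w,\sigma$ also denote the partial products on $\T_S$. The set $\T_\varnothing$ is a point, where $w=\sigma=1$. A \emph{down-set} is a union of sets $D_a$.

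For $a\in\T_S$, the local potential of $\sigma$ is
\[
\varphi_a=\sum_{a'\le a}\lambda(a')\ind_{D_{a'}},\qquad\text{where }\lambda(a)=w(a)\sigma(D_a).
\]
On a single tree put $\tau_\alpha=\varphi_\alpha^2-(\varphi_\alpha-\lambda(\alpha)\ind_{D_\alpha})^2$. The subtracted term is the sum of $\varphi_\beta^2$ over the children $\beta$ of $\alpha$. Hence $\tau_a=\bigotimes_{j\in S}\tau_{a_j}$ satisfies
\begin{equation}\label{eq:tau}
0\le\tau_a\le2^{|S|}\lambda(a)\varphi_a,\qquad\sum_{a'\le a}\tau_{a'}=\varphi_a^2.
\end{equation}
Define a measure on $T^n$ by $\mu_S(a,v)=\sum_{x\in\T_S}\tau_a(x)\mu(x,v)$. Its cumulative masses are
\[
\mu_S(D_a\times D_v)=\int\varphi_a^2\otimes\ind_{D_v}\,d\mu.
\]

\begin{definition}[Testing conditions]
An \emph{$S$-test set} is a set $E=\Omega\times D_\gamma$, where $\Omega\subseteq\T_S$ is a down-set and $\gamma\in\T_{S^c}$. For such a set let
\[
b_E^S=\sum_{(a,v)\in E}\frac{w(v)}{\sigma(D_a)}\,\mu_S(\{a\}\times D_v)\,\ind_{D_a\times D_v}.
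\]
We denote by $[\mu]_S$ the least constant such that, for all $S$-test sets $E$,
\begin{equation}\label{eq:test}
\int(b_E^S)^2\,d\sigma\le[\mu]_S\,\mu_S(E).
\end{equation}
\end{definition}

For $S=\varnothing$, this is Sawyer's dual test on one box:
\[
\int\Big(\sum_{\alpha\le\gamma}w(\alpha)\mu(D_\alpha)\ind_{D_\alpha}\Big)^2d\sigma\le[\mu]_\varnothing\,\mu(D_\gamma).
\]
For $S=[n]$, Cauchy--Schwarz and the strong maximal theorem show that \eqref{eq:test} is equivalent, within a factor $4^n$, to Chang's condition $\mu_{[n]}(\Omega)\le C\sigma(\Omega)$. When $n=1$, the latter is Sawyer's direct test $\int\varphi_\alpha^2\,d\mu\le C\sigma(D_\alpha)$.

\begin{theorem}\label{thm:main}
Let $n\ge1$, let $w$ and $\sigma$ be products, and let $\mu$ be any finite nonnegative measure on $T^n$. Then
\[
8^{-n}\max_{S\subseteq[n]}[\mu]_S\le\|\A\|^2_{L^2(\sigma)\to L^2(\mu)}\le75^n\max_{S\subseteq[n]}[\mu]_S.
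\]
If any one set $S$ is omitted from the maximum, the upper bound fails with every constant depending only on $n$.
\end{theorem}

In Euclidean space the conditions can be stated without grids. Let $Y_j=\R^{d_j}$, $X_j=\R^{d_j}\times[0,\infty)$ and $r_j>0$, and put
\[
k_j((x,t),y)=(t+|x-y|)^{-r_j},\qquad k=\bigotimes_jk_j.
\]
Let $\sigma_j$ and $\mu$ be locally finite Borel measures on $Y_j$ and $\prod_jX_j$, and let $\sigma=\prod_j\sigma_j$. For nonnegative functions set $Kf=\int kf\,d\sigma$ and $K^*g=\int kg\,d\mu$, with $0\cdot\infty=0$. Write $K_S$ for the corresponding operator in the coordinates $S$.

Taking $t=0$ and $r_j<d_j$ gives a Riesz potential in the $j$th coordinate. Taking $r_j=d_j+1$, and absorbing $t^2$ into $\mu$, gives a Poisson integral. The two types may be mixed.

A \emph{box} is a product of bounded half-open intervals. A subset of $\prod_{j\in S}Y_j$ is \emph{elementary} if it is a box, or if $|S|\ge2$ and it is a finite union of boxes. For a product $Q$ of half-open cubes $Q_j\subset Y_j$, put $\widehat Q=\prod_j\big(Q_j\times[0,\ell(Q_j))\big)$.

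\begin{theorem}\label{thm:euclid}
Let $B$ be the least constant with the following two properties.
\begin{enumerate}
\item[(i)] For every elementary $\Omega\subset\prod_{j=1}^nY_j$,
\[
\int(K\ind_\Omega)^2\,d\mu\le B\,\sigma(\Omega).
\]
\item[(ii)] For every $S\subsetneq[n]$, every elementary $\Omega$ in the coordinates $S$, and every product $Q$ of cubes in the other coordinates,
\[
\int(K^*g)^2\,d\sigma\le B\int g^2\,d\mu,\qquad g=K_S\ind_\Omega\otimes\ind_{\widehat Q}.
\]
For $S=\varnothing$ we mean $g=\ind_{\widehat Q}$.
\end{enumerate}
Then $B\le\|K\|^2_{L^2(\sigma)\to L^2(\mu)}\le CB$, where $C$ depends only on $n$, the $d_j$ and the $r_j$.
\end{theorem}

In the plane, three of the four conditions involve just one rectangle.

\begin{corollary}\label{cor:plane}
Let $K$ have kernel $|x_1-y_1|^{s_1-1}|x_2-y_2|^{s_2-1}$ on $\R^2$, where $0<s_j<1$. Let $\sigma=\sigma_1\times\sigma_2$ and $\mu$ be locally finite, and put $u_{j,I}(x)=\int_I|x-y|^{s_j-1}d\sigma_j(y)$. Then $K:L^2(\sigma)\to L^2(\mu)$ is bounded if and only if $\|K\ind_\Omega\|_{L^2(\mu)}^2\lesssim\sigma(\Omega)$ for finite unions $\Omega$ of rectangles, and $\|K^*g\|_{L^2(\sigma)}\lesssim\|g\|_{L^2(\mu)}$ for
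\[
g=\ind_I\otimes\ind_J,\qquad g=u_{1,I}\otimes\ind_J,\qquad g=\ind_I\otimes u_{2,J},
\]
uniformly over half-open intervals $I,J$.
\end{corollary}

Our last result explains why a structural hypothesis is needed. A characterization of \eqref{eq:CE} on the bi-tree for general $w$ was requested in \cite[Remark~8.5]{AMPVZ}, and the natural candidates fail \cite{MPV}. In that generality, rectangles turn out to be no simpler than arbitrary sets.

\begin{theorem}\label{thm:universal}
Let $(X,\rho)$ be a finite measure space, let $E_1,\dots,E_m$ be measurable sets, and let $c_i\ge0$. There are a weight $w$ and a measure $\mu$ on a product of two finite binary trees such that $[w,\mu]_{\rm CE}$ equals the least constant in
\begin{equation}\label{eq:general}
\sum_{i=1}^mc_i\Big|\int_{E_i}f\,d\rho\Big|^2\le C\int|f|^2\,d\rho.
\end{equation}
This constant is also a limit of best constants in \eqref{eq:TW}, with $n=2$, product weights, and unrestricted measures.
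\end{theorem}

Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. The other results are proved in Section~\ref{sec:applications}.

\section{Proof of the Main Result}\label{sec:proof}

Since the kernels are positive, we work with real functions. We may assume that $\sigma_j(D_\alpha)>0$ for every vertex. Indeed, if $\sigma_j\ne0$, we can delete the other vertices and move their $\mu$-mass to the nearest remaining ancestor. This changes none of the constants.

Write $N(\mu)=\|\A\|_{L^2(\sigma)\to L^2(\mu)}$ and $B(\mu)=\max_S[\mu]_S$. Unmarked norms and inner products are taken with respect to $\sigma$ or its partial products. Put $e_\alpha=\ind_{D_\alpha}/\sigma(D_\alpha)$ and $\av f_\alpha=\langle f,e_\alpha\rangle$. Then $\A f(x)=\sum_{\alpha\ge x}\lambda(\alpha)\av f_\alpha$. We denote by $\A_S$ the same operator on $\T_S$, so that $\varphi_a\le\A_S\ind_{D_a}$.

For $(a,v)\in\T_S\times\T_{S^c}$ let
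\[
\B^Sf(a,v)=\sum_{\gamma\ge v}\lambda(\gamma)\av f_{(a,\gamma)}.
\]
This is a tensor product of averaging operators in the coordinates $S$ and potentials in the others. By the definition of $\mu_S$,
\begin{equation}\label{eq:b}
b_E^S=\sum_{(a,v)\in E}\lambda(v)\Big(\int\tau_a\otimes\ind_{D_v}\,d\mu\Big)e_{(a,v)}.
\end{equation}
Finally, let $M_Sf(y,y')=\max_{a\ge y}\av{|f(\cdot,y')|}_a$ be the strong maximal function in the coordinates $S$. Iterating Doob's inequality gives $\|M_Sf\|\le2^{|S|}\|f\|$.

\begin{lemma}\label{lem:majorant}
For $f\ge0$ define
\[
F_\gamma(a)=\max_{a'\ge a}\av f_{(a',\gamma)},\qquad H(a,v)=\sum_{\gamma\ge v}\lambda(\gamma)F_\gamma(a).
\]
Then $\B^Sf\le H$, the function $H^2$ is a nonnegative combination of indicators of $S$-test sets, and
\begin{equation}\label{eq:H}
\int H^2\,d\mu_S\le8^{|S|}N(\mu)^2\|f\|^2.
\end{equation}
Consequently $[\mu]_S\le8^{|S|}N(\mu)^2$.
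\end{lemma}

\begin{proof}
The first claim is clear. For the second, the sets $\Omega_s^{\gamma,\gamma'}=\{F_\gamma F_{\gamma'}>s\}$ are down-sets, and
\begin{equation}\label{eq:layer}
H^2=\sum_{\gamma,\gamma'}\lambda(\gamma)\lambda(\gamma')\int_0^\infty\ind_{\Omega_s^{\gamma,\gamma'}\times(D_\gamma\cap D_{\gamma'})}\,ds.
\end{equation}
Each intersection $D_\gamma\cap D_{\gamma'}$ is empty or is again a descendant set.

We have $H(a,v)\le H(a',v)$ for $a'\le a$. Since $\sigma$ is a product, we also have $F_\gamma(a)\le\av{M_Sf}_{(a,\gamma)}$. Therefore \eqref{eq:tau} gives
\begin{align*}
\sum_a\tau_a(x)H(a,v)^2
&\le2^{|S|}\sum_{x\le a'\le a}\lambda(a)\lambda(a')H(a,v)H(a',v)\\
&\le2^{|S|}\Big(\sum_{a\ge x}\lambda(a)H(a,v)\Big)^2
\le2^{|S|}\big(\A M_Sf(x,v)\big)^2.
\end{align*}
Integration against $\mu$ proves \eqref{eq:H}. Finally, for an $S$-test set $E$, formula \eqref{eq:b} gives
\[
\langle b_E^S,f\rangle\le\int_E\B^Sf\,d\mu_S\le8^{|S|/2}N(\mu)\,\mu_S(E)^{1/2}\|f\|,
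\]
and the last claim follows by duality.
\end{proof}

The next lemma is \cite[Lemma~2.2]{PP}, for product weights, with general positive operators in place of Hardy operators. The proof is theirs, and we repeat it in the form we need.

\begin{lemma}\label{lem:trace}
For $i=1,2$, let $X_i$ be a finite set and let $L_i:L^2(\rho_i)\to\ell^2(X_i)$ have a nonnegative kernel, where $\rho_i$ is a measure on a finite set. For every $c\ge0$ on $X_1\times X_2$, acting by multiplication,
\[
\|(L_1^*\otimes1)\,c\,(1\otimes L_2)\|\le\|c\,(L_1\otimes L_2)\|.
\]
\end{lemma}

\begin{proof}
Let $L$ be the operator on the left, and put $G_i=L_iL_i^*$. With indices modulo $m$,
\[
\Tr\big((L^*L)^m\big)=\sum_{a\in X_1^m,\;b\in X_2^m}\Gamma(a,b)\prod_ic(a_i,b_i)\prod_ic(a_{i+1},b_i),
\]
where $\Gamma(a,b)=\prod_iG_1(a_i,a_{i+1})G_2(b_i,b_{i+1})$. The weight $\Gamma$ is nonnegative and invariant under a cyclic shift of $a$ alone. By Cauchy--Schwarz, the sum is at most
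\[
\sum_{a,b}\Gamma(a,b)\prod_ic(a_i,b_i)^2=\Tr\big((c\,(G_1\otimes G_2)\,c)^m\big).
\]
Take roots of order $2m$ and let $m\to\infty$.
\end{proof}

We now expand the square of a potential on a single tree. Let $\Delta_\beta$ be the orthogonal projection in $L^2(\sigma)$ onto the functions that are supported in $D_\beta$, have mean zero, and are constant on $D_\alpha$ for every child $\alpha$ of $\beta$. These projections are mutually orthogonal, and
\begin{equation}\label{eq:support}
\Delta_\beta e_\alpha=0\quad\text{unless }\alpha<\beta.
\end{equation}
Put $d_\alpha f=\av f_\alpha-\av f_\beta$ if $\alpha$ is a child of $\beta$, and $d_\alpha f=\av f_\alpha$ at the root. In the first case $\Delta_\beta f=d_\alpha f$ on $D_\alpha$. Bessel's inequality therefore gives
\begin{equation}\label{eq:bessel}
\sum_\alpha\sigma(D_\alpha)|d_\alpha f|^2\le\|f\|^2.
\end{equation}
Define
\[
h_x^0=\sum_{\alpha\ge x}\lambda(\alpha)e_\alpha,\qquad h_x^1=\sum_{\alpha\ge x}\tau_\alpha(x)e_\alpha,\qquad L^0f=\A f,\qquad L^1f(\beta)=\av f_\beta.
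\]

\begin{lemma}\label{lem:identity}
On a single tree,
\[
\A f(x)\,\A g(x)=\Pi_x(f,g)+\sum_\alpha\varphi_\alpha(x)^2\,d_\alpha f\,d_\alpha g,
\]
where
\[
\Pi_x(f,g)=\sum_{\varepsilon=0,1}\sum_\beta\Big(\langle\Delta_\beta f,h_x^\varepsilon\rangle L^\varepsilon g(\beta)+L^\varepsilon f(\beta)\langle\Delta_\beta g,h_x^\varepsilon\rangle\Big).
\]
\end{lemma}

\begin{proof}
Let $\alpha_0>\cdots>\alpha_m=x$ be the path from the root. Abbreviate $\varphi_i=\varphi_{\alpha_i}(x)$ and $d_i=d_{\alpha_i}$. Summation by parts gives $\A f(x)=\sum_i\varphi_id_if$ and, for $i\ge1$,
\[
\sum_{l<i}\varphi_ld_lg=\A g(\alpha_{i-1})+\varphi_i\av g_{\alpha_{i-1}}.
\]
In the double sum $\sum_{i,l}\varphi_id_if\,\varphi_ld_lg$, the terms with $l<i$ thus add up to
\[
\sum_{i\ge1}\Big(\varphi_id_if\;\A g(\alpha_{i-1})+\varphi_i^2d_if\;\av g_{\alpha_{i-1}}\Big).
\]
By \eqref{eq:support} and \eqref{eq:tau},
\[
\langle\Delta_{\alpha_{i-1}}f,h_x^0\rangle=\varphi_id_if,\qquad
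\langle\Delta_{\alpha_{i-1}}f,h_x^1\rangle=\varphi_i^2d_if,
\]
and the corresponding pairings vanish for all other $\beta$. This gives the first half of $\Pi_x$. The terms with $l>i$ give the second half, and those with $l=i$ give the remaining sum.
\end{proof}

On $T^n$, consider the bilinear form $\Pi^\mu=\int\bigotimes_j\Pi_{x_j}\,d\mu(x)$ on $L^2(\sigma)$. Let $\Delta_\beta=\bigotimes_j\Delta_{\beta_j}$, and define measures on $T^n$ by
\[
\nu_S(\beta)=\|\Delta_\beta b^S\|^2,\qquad b^S=b^S_{T^n}.
\]

\begin{lemma}\label{lem:para}
For every $S$-test set $E$ we have $\nu_S(E)\le\|b_E^S\|^2$. Moreover,
\begin{equation}\label{eq:para}
\|\Pi^\mu\|\le2^n\sum_S\|\B^S\|_{L^2(\sigma)\to L^2(\nu_S)}\le(2+4\sqrt2)^n\,B(\mu)^{1/2}N(\mu).
\end{equation}
\end{lemma}

\begin{proof}
Since $E$ is a down-set, \eqref{eq:b} and \eqref{eq:support} show that $\Delta_\beta b^S=\Delta_\beta b_E^S$ for $\beta\in E$. Bessel's inequality gives the first claim.

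Expand $\Pi^\mu$ into $4^n$ forms $\Lambda_{S,P}$. Here $S$ is the set of coordinates with $\varepsilon_j=1$, and $P$ is the set of coordinates in which the projection acts on $f$. Let $L_P=\bigotimes_{j\in P}L^{\varepsilon_j}$, and define $L_{P^c}$ likewise. Then $L_P\otimes L_{P^c}=\B^S$, and \eqref{eq:b} gives $\int\bigotimes_jh_{x_j}^{\varepsilon_j}\,d\mu=b^S$. Writing $\beta=(p,q)\in\T_P\times\T_{P^c}$, we obtain
\[
\Lambda_{S,P}(f,g)=\sum_{p,q}\Big\langle\Delta_{(p,q)}b^S,\ \Delta_p\big[(1\otimes L_{P^c})f(\cdot,q)\big]\otimes\Delta_q\big[(L_P\otimes1)g(p,\cdot)\big]\Big\rangle.
\]
Indeed, this is immediate for elementary tensors $f,g$, and both sides are bilinear.

Put $\tilde f(p,y')=\|\Delta_pf(\cdot,y')\|$ and $\tilde g(y,q)=\|\Delta_qg(y,\cdot)\|$. With counting measure in $p$ and $q$, their $L^2$ norms are at most $\|f\|$ and $\|g\|$. The operators $L_P$ and $L_{P^c}$ have nonnegative kernels, so Cauchy--Schwarz and Minkowski's inequality give
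\[
|\Lambda_{S,P}(f,g)|\le\sum_\beta\nu_S(\beta)^{1/2}\,(1\otimes L_{P^c})\tilde f(\beta)\,(L_P\otimes1)\tilde g(\beta).
\]
By Lemma~\ref{lem:trace} with $c=\nu_S^{1/2}$, this is at most $\|\B^S\|_{L^2(\sigma)\to L^2(\nu_S)}\|f\|\|g\|$. Summing over $S$ and $P$ proves the first inequality in \eqref{eq:para}.

The first claim and \eqref{eq:test} give $\nu_S(E)\le B(\mu)\mu_S(E)$ for every $S$-test set. Hence, for $f\ge0$, Lemma~\ref{lem:majorant} yields
\[
\int(\B^Sf)^2\,d\nu_S\le\int H^2\,d\nu_S\le B(\mu)\int H^2\,d\mu_S\le8^{|S|}B(\mu)N(\mu)^2\|f\|^2.
\]
Since $2^n\sum_S8^{|S|/2}=(2+4\sqrt2)^n$, the proof is complete.
\end{proof}

The last sum in Lemma~\ref{lem:identity} produces measures in fewer coordinates. For $W\subseteq[n]$ and $a\in\T_W$, define a measure on $\T_{W^c}$ by
\[
\mu^a(v)=\frac1{\sigma(D_a)}\sum_{x\in\T_W}\varphi_a(x)^2\mu(x,v).
\]
If $W=[n]$, then $\mu^a$ is a number, and $B(\mu^a)$, $N(\mu^a)^2$ and $\|\Pi^{\mu^a}\|$ all equal this number.

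\begin{lemma}\label{lem:freeze}
We have $N(\mu^a)\le N(\mu)$ and $B(\mu^a)\le B(\mu)$.
\end{lemma}

\begin{proof}
The first inequality follows by applying $\A$ to $\ind_{D_a}\otimes f$ and using $\varphi_a\le\A_W\ind_{D_a}$.

For the second, let $S\subseteq W^c$ and let $E\subseteq\T_{W^c}$ be an $S$-test set. Then $E'=D_a\times E$ is a $(W\cup S)$-test set. By \eqref{eq:tau}, we have $(\mu^a)_S(E)=\mu_{W\cup S}(E')/\sigma(D_a)$. By \eqref{eq:tau} and \eqref{eq:b}, the function $b_E^S$ formed with $\mu^a$ is the average of $b_{E'}^{W\cup S}$ over $D_a$ in the coordinates $W$. Jensen's inequality bounds its squared norm by
\[
\frac{\|b_{E'}^{W\cup S}\|^2}{\sigma(D_a)}\le B(\mu)\frac{\mu_{W\cup S}(E')}{\sigma(D_a)}=B(\mu)\,(\mu^a)_S(E).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is contained in Lemma~\ref{lem:majorant}. For the upper bound, take the tensor product of the identities in Lemma~\ref{lem:identity} and integrate against $\mu$:
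\[
\int(\A f)^2\,d\mu=\sum_{W\subseteq[n]}\ \sum_{a\in\T_W}\sigma(D_a)\,\Pi^{\mu^a}(d_af,d_af).
\]
Here $d_a=\bigotimes_{j\in W}d_{a_j}$, so $d_af$ is a function on $\T_{W^c}$. Iterating \eqref{eq:bessel} gives $\sum_a\sigma(D_a)\|d_af\|^2\le\|f\|^2$. Therefore
\begin{equation}\label{eq:master}
N(\mu)^2\le\sum_{W\subseteq[n]}\max_{a\in\T_W}\|\Pi^{\mu^a}\|.
\end{equation}
By Lemmas~\ref{lem:para} and~\ref{lem:freeze}, the right side is at most
\[
\sum_W(2+4\sqrt2)^{n-|W|}B(\mu)^{1/2}N(\mu)=(3+4\sqrt2)^nB(\mu)^{1/2}N(\mu).
\]
Since $N(\mu)$ is finite and $(3+4\sqrt2)^2<75$, the upper bound follows.

It remains to show that every condition is needed. On one tree, consider the direct and dual constants
\[
t=\max_\alpha\frac1{\sigma(D_\alpha)}\int\varphi_\alpha^2\,d\mu,\qquad t^*=[\mu]_\varnothing,
\]
with $0/0=0$. They are exchanged when $\sigma$ and $\mu$ are exchanged.

On the binary tree of depth $m$, let $w=2^{l/2}$ at depth $l$. Let $\sigma$ be the uniform probability on the leaves, and let $\mu$ be the unit mass at a leaf $x$. Then $\varphi_\alpha\approx2^{-l/2}$ on $D_\alpha$ when $\alpha$ has depth $l$, so $t\approx1$. On the other hand,
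\[
t^*=\|h\|^2\approx m,\qquad h=\sum_{\alpha\ge x}w(\alpha)\ind_{D_\alpha}.
\]
Exchanging the measures gives a second example, with $t\approx m$ and $t^*\approx1$.

If $\mu$ is a product, then
\[
[\mu]_S\approx_n\prod_{j\in S}t_j\prod_{j\notin S}t_j^*.
\]
Indeed, both sides of \eqref{eq:test} then split into a factor for the block $S$ and one factor for each other coordinate. The block $S$ contributes at least $\prod_{j\in S}t_j$, by taking $\Omega=D_a$ and applying Cauchy--Schwarz. It contributes at most $\prod_{j\in S}4t_j$, by tensoring the one-parameter Carleson embedding theorem.

Given $S$, use the second example in the coordinates $S$ and the first in the others. Then $[\mu]_S\approx m^n$, while all other testing constants are $O(m^{n-1})$. The lower bound gives $N(\mu)^2\gtrsim m^n$, and we let $m\to\infty$.
\end{proof}

\begin{remark}\label{rem:sets}
The product of the two examples is, after identifying the measure spaces, the operator $f\mapsto\langle f,h\rangle h$. Its squared norm is comparable to $m^2$. But $\int_Eh\,d\sigma\lesssim\sigma(E)^{1/2}$ for every set $E$. Testing this operator and its adjoint on all indicators therefore gives only $O(m)$.
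\end{remark}

\begin{remark}[The box theorem as a limit]
Let $w_0>0$ be a product weight. Take $\sigma(\alpha)=\varepsilon^{|\alpha|}$, where $|\alpha|$ is the total depth, and $w=(w_0/\sigma)^{1/2}$. As $\varepsilon\to0$, the functions $\sigma(\alpha)^{-1/2}\ind_{D_\alpha}$ become an orthonormal basis. Hence $N(\mu)^2\to[w_0,\mu]_{\rm CE}$. Up to factors $1+o(1)$,
\begin{align*}
\|b_E^S\|^2&=\sum_{a\in\Omega}w_0(a)\sigma(a)\sum_{v\le\gamma}w_0(a,v)\mu(D_{(a,v)})^2,\\
\mu_S(E)&=\sum_{a\in\Omega}w_0(a)\sigma(a)\,\mu(D_{(a,\gamma)}).
\end{align*}
In the limit, every test thus follows from the box condition $\sum_{\alpha\le\beta}w_0(\alpha)\mu(D_\alpha)^2\le C\mu(D_\beta)$. We recover \cite[Theorem~1.1]{PP}, with $75^n$ in place of the sharp constant $4^n$.
\end{remark}

\section{Riesz potentials and Poisson integrals on product spaces}\label{sec:applications}

The proof above divides by the operator norm, so it needs that norm to be finite. Truncating the kernel would change the test functions in Theorem~\ref{thm:euclid}. We therefore keep the kernel and restrict the domain.

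\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Clearly $B\le\|K\|^2$. For the converse, assume that $B<\infty$ and that no $\sigma_j$ vanishes. We use induction on $n$. Implicit constants depend only on $n$, the $d_j$ and the $r_j$.

\emph{Step 1: fewer coordinates.} We claim that for $W\ne\varnothing$, every box $R$ in the coordinates $W$, and every $h\ge0$,
\begin{equation}\label{eq:frozen}
\int\big(K_W\ind_R\otimes K_{W^c}h\big)^2d\mu\lesssim B\,\sigma(R)\,\|h\|^2.
\end{equation}
For $W=[n]$ this is (i), and for $\sigma(R)=0$ it is trivial. Otherwise, let $\mu^R$ be the projection of $\sigma(R)^{-1}(K_W\ind_R)^2\mu$ onto the coordinates $W^c$. Applying (i) to the sets $R\times\Omega$ shows that $\mu^R$ is locally finite and satisfies (i).

If $g$ is a test function in (ii) for the coordinates $W^c$, then $G=K_W\ind_R\otimes g$ is one for all coordinates. The adjoint potential of $g\mu^R$ is the $\sigma$-average of $K^*G$ over $R$. Its squared norm is at most
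\[
\sigma(R)^{-1}\|K^*G\|^2\le B\,\sigma(R)^{-1}\int G^2\,d\mu=B\int g^2\,d\mu^R.
\]
Thus $\mu^R$ satisfies (ii), and the induction hypothesis gives \eqref{eq:frozen}.

\emph{Step 2: a finite-dimensional domain.} Fix $\delta=2^{-m}$ and an integer $M\ge1$, and put $Z_j=[-M,M)^{d_j}$. A \emph{cell} is a half-open cube of the lattice $\delta\mathbb Z^{d_j}$. Let $V$ be the space of functions supported in $\prod_jZ_j$ and constant on products of cells. By (i), the norm $N$ of $K$ on $V$ is finite.

It suffices to prove $N^2\lesssim B$. Indeed, any $f\ge0$ in $L^2(\sigma)$ is a limit, in norm and almost everywhere, of nonnegative functions from such spaces, and Fatou's lemma applies.

Let $K^\delta$ have kernel $\prod_j(\delta+t_j+|x_j-y_j|)^{-r_j}$. This kernel is comparable to $k$ unless, for some $j$, the cells containing $x_j$ and $y_j$ coincide or touch. For $0\le f\in V$, that part of $Kf$ has squared $L^2(\mu)$ norm at most
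\[
3^{d_j}\sum_{\text{cells }c}\int\big(K_{\{j\}}\ind_c\otimes K_{\{j\}^c}f(c,\cdot)\big)^2d\mu\lesssim B\|f\|^2,
\]
by \eqref{eq:frozen}. Hence
\begin{equation}\label{eq:far}
N^2\lesssim B+\|K^\delta\|^2_{V\to L^2(\mu)}.
\end{equation}

\emph{Step 3: trees.} There are $3^d$ dyadic grids in $\R^d$ such that every cube lies in a cube of one of them with at most six times its side length \cite[Lemma~2.5]{HLP}. In each grid, replace every cube of side at least $\delta$ by the union of the cells whose centres it contains. The result is a cube of the same side, and nesting is preserved. Summing over these modified grids,
\begin{equation}\label{eq:dyadic}
(\delta+t+|x-y|)^{-r_j}\approx\sum_{\text{grids}}\ \sum_{\ell(Q)\ge\delta}\ell(Q)^{-r_j}\ind_{\widehat Q}(x,t)\ind_Q(y).
\end{equation}
Indeed, every contributing cube has $\ell(Q)\gtrsim\delta+t+|x-y|$, and the covering property supplies one of comparable side.

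Fix one grid in each coordinate and a large $\ell_0$. Let $T_j$ consist of its cubes with $\delta\le\ell(Q)\le\ell_0$ and $\sigma_j(Q\cap Z_j)>0$, together with an added root. Put $w_j(Q)=\ell(Q)^{-r_j}$, and give the root weight zero. The leaves are cells, and we place their $\sigma_j$-masses on them. This identifies $L^2(\sigma)$ on $T^n$ with $V$.

Send a point of $X_j$ to the smallest $Q\in T_j$ whose set $\widehat Q$ contains it. Let $\eta$ be the image of $\mu$ under these maps, discarding the points for which some coordinate has no such cube. By \eqref{eq:dyadic}, $\A_S\lesssim K_S$ on nonnegative functions, for every $S$. We shall prove
\begin{equation}\label{eq:goal}
N(\eta)^2\lesssim B+B^{1/2}N.
\end{equation}
Letting $\ell_0\to\infty$, summing over the grids and using \eqref{eq:far} then gives $N^2\lesssim B+B^{1/2}N$. This implies $N^2\lesssim B$.

\emph{Step 4: proof of \eqref{eq:goal}.} Apply \eqref{eq:master} to $\eta$. Associate with $a\in\T_W$ the box $R_a=\prod_{j\in W}(a_j\cap Z_j)$, where a root stands for $Y_j$. Then $\sigma(R_a)=\sigma(D_a)$ and $\varphi_a\lesssim K_W\ind_{R_a}$. For $W\ne\varnothing$, Lemmas~\ref{lem:majorant} and~\ref{lem:para} and estimate \eqref{eq:frozen} give
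\[
\|\Pi^{\eta^a}\|\lesssim N(\eta^a)^2\lesssim B.
\]
For $W=\varnothing$, by \eqref{eq:para} it is enough to show that
\begin{equation}\label{eq:last}
\int H^2\,d\nu_S\lesssim BN^2\|f\|^2\qquad(0\le f\in V,\ S\subseteq[n]),
\end{equation}
where $H$ is as in Lemma~\ref{lem:majorant} and $\nu_S$ is formed with $\eta$.

Let $E=\Omega\times D_\gamma$ be an $S$-test set, where no coordinate of $\gamma$ is a root. Only such sets occur in \eqref{eq:layer}, because roots have weight zero. Put $\widetilde\Omega=\bigcup_{a\in\Omega}R_a$ and $g=K_S\ind_{\widetilde\Omega}\otimes\ind_{\widehat\gamma}$. For $a\in\Omega$ we have $\tau_a\le2^{|S|}\lambda(a)\ind_{D_a}\A_S\ind_\Omega$. Hence \eqref{eq:b} gives
\[
\langle b_E^S,h\rangle\lesssim\int g\,Kh\,d\mu\qquad(0\le h\in V).
\]
It follows that $\|b_E^S\|\lesssim\min\{\|K^*g\|,\,N\|g\|_{L^2(\mu)}\}$. Lemma~\ref{lem:para} and the hypotheses now yield
\begin{equation}\label{eq:nu}
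\nu_S(E)\lesssim B\int g^2\,d\mu\quad(S\ne[n]),\qquad
\nu_{[n]}(\Omega)\lesssim BN^2\sigma(\widetilde\Omega).
\end{equation}
When $|S|=1$, the set $\widetilde\Omega$ need not be elementary. In that case apply the estimate to $D_a$ for each maximal $a\in\Omega$ and add. These sets are disjoint, and $\sum_a(K_S\ind_{R_a})^2\le(K_S\ind_{\widetilde\Omega})^2$.

For $S=[n]$, formulas \eqref{eq:layer} and \eqref{eq:nu} give $\int H^2d\nu_S\lesssim BN^2\|M_Sf\|^2$, which proves \eqref{eq:last}.

For $S\ne[n]$, regard the values of $F_\gamma$ at the leaves as a function on $\prod_{j\in S}Y_j$. Put $F=F_\gamma$, $F'=F_{\gamma'}$ and $\Omega_s=\Omega_s^{\gamma,\gamma'}$. Up to a $\sigma$-null set, $\widetilde\Omega_s=\{FF'>s\}$. The arithmetic--geometric mean inequality gives
\[
\min\{F(y)F'(y),\,F(z)F'(z)\}\le\tfrac12\big(F(y)F'(z)+F(z)F'(y)\big).
\]
Integrating against the kernel of $K_S$ in both $y$ and $z$, we obtain
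\[
\int_0^\infty\big(K_S\ind_{\widetilde\Omega_s}\big)^2ds\le K_SF_\gamma\cdot K_SF_{\gamma'}.
\]
Together with \eqref{eq:layer} and \eqref{eq:nu}, this shows that
\[
\int H^2\,d\nu_S\lesssim B\int\Big(\sum_\gamma\lambda(\gamma)\,K_SF_\gamma\otimes\ind_{\widehat\gamma}\Big)^2d\mu\lesssim B\int(KM_Sf)^2\,d\mu.
\]
The second inequality uses $F_\gamma(y)\le\av{M_Sf(y,\cdot)}_\gamma$ and $\A_{S^c}\lesssim K_{S^c}$. Since $M_Sf\in V$, the last integral is at most $4^nN^2\|f\|^2$. This proves \eqref{eq:last} and the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
Apply Theorem~\ref{thm:euclid} with $n=2$, $d_j=1$ and $r_j=1-s_j$, placing $\mu$ on $\{t_1=t_2=0\}$.
\end{proof}

\subsection*{Two arbitrary measures}

The construction below copies a given family of sets into the bi-tree by means of parities of binary digits.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
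Push $\rho$ forward by $(\ind_{E_1},\dots,\ind_{E_m})$. This does not change the constant in \eqref{eq:general}, so we may assume that $X=\mathbb F_2^m$ and $E_i=\{x:x_i=1\}$.

Let the successive digits of a leaf be $z_1,\dots,z_m$ in the first tree and $y_m,\dots,y_2$ in the second. A vertex \emph{of shape $i$} prescribes the $m$ digits $z_1,\dots,z_i,y_{i+1},\dots,y_m$. Let $\pi_i(z,y)$ be their sum in $\mathbb F_2$, and call the vertex \emph{odd} if this sum is $1$. Put $\pi=(\pi_1,\dots,\pi_m)$.

For $2\le l\le m$ we have $\pi_l-\pi_{l-1}=z_l-y_l$, and a vertex of shape $i$ leaves exactly one of $z_l,y_l$ free. Hence $\pi$ maps the leaves below an odd vertex of shape $i$ bijectively onto $E_i$. There are $2^{m-1}$ odd vertices of each shape, and each fibre of $\pi$ has $2^{m-1}$ elements.

Set $\mu(z,y)=\rho(\pi(z,y))$ on the leaves. Set $w=c_i$ on the odd vertices of shape $i$, and $w=0$ elsewhere. Substituting $f\circ\pi$ in \eqref{eq:CE} gives \eqref{eq:general}, with both sides multiplied by $2^{m-1}$.

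Conversely, given $f$ on the leaves, put $F(x)=\big(\sum_{\pi(z,y)=x}|f(z,y)|^2\big)^{1/2}$. Then $\|F\|_{L^2(\rho)}=\|f\|_{L^2(\mu)}$, and Minkowski's inequality gives
\[
\sum_{\alpha\text{ odd of shape }i}\Big|\int_{D_\alpha}f\,d\mu\Big|^2\le\Big(\int_{E_i}F\,d\rho\Big)^2.
\]
The two constants are therefore equal.

For the last assertion, regard $w$ as a measure $\sigma$, supported on vertices of total depth $m$. In \eqref{eq:TW}, use the product weight $\alpha\mapsto L^{|\alpha|-m}$. For $|\beta|=m$, the kernel satisfies
\[
\sum_{\alpha\ge x,\,\beta}L^{|\alpha|-m}\longrightarrow\ind_{\{x\le\beta\}}\qquad(L\to\infty).
\]
The limiting operator is the adjoint of the embedding \eqref{eq:CE}, so the best constants converge to $[w,\mu]_{\rm CE}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMPVZ} N. Arcozzi, P. Mozolyako, G. Psaromiligkos, A. Volberg and P. Zorin-Kranich, \emph{Bi-parameter Carleson embeddings with product weights}, arXiv:1906.11150.

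\bibitem{BP} O. Blasco and S. Pott, \emph{Dyadic BMO on the bidisk}, Rev. Mat. Iberoam. \textbf{21} (2005), 483--510.

\bibitem{Carleson} L. Carleson, \emph{A counterexample for measures bounded on $H^p$ for the bi-disc}, Mittag-Leffler Report No.~7, 1974.

\bibitem{Chang} S.-Y. A. Chang, \emph{Carleson measure on the bi-disc}, Ann. of Math. (2) \textbf{109} (1979), 613--620.

\bibitem{HLP} T. Hyt\"onen, M. Lacey and C. P\'erez, \emph{Sharp weighted bounds for the $q$-variation of singular integrals}, Bull. Lond. Math. Soc. \textbf{45} (2013), 529--540.

\bibitem{LSU} M. Lacey, E. Sawyer and I. Uriarte-Tuero, \emph{Two weight inequalities for discrete positive operators}, arXiv:0911.3437.

\bibitem{LPR} A. Limani, K.-M. Perfekt and E. Rydhe, \emph{Carleson embeddings, weak factorisation and Hankel forms in the bidisc}, arXiv:2612.24626.

\bibitem{MPV} P. Mozolyako, G. Psaromiligkos and A. Volberg, \emph{Counterexamples for bi-parameter Carleson embedding}, arXiv:1906.11145.

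\bibitem{MPVZ} P. Mozolyako, G. Psaromiligkos, A. Volberg and P. Zorin-Kranich, \emph{Carleson embedding on the tri-tree and on the tri-disc}, Rev. Mat. Iberoam. \textbf{38} (2022), 2069--2116.

\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, \emph{The Bellman functions and two-weight inequalities for Haar multipliers}, J. Amer. Math. Soc. \textbf{12} (1999), 909--928.

\bibitem{PP} M. Paparizos and G. Psaromiligkos, \emph{Weighted Carleson embedding on product of trees in general dimension}, arXiv:2611.29082.

\bibitem{S88} E. Sawyer, \emph{A characterization of two weight norm inequalities for fractional and Poisson integrals}, Trans. Amer. Math. Soc. \textbf{308} (1988), 533--545.

\bibitem{SW} E. Sawyer and Z. Wang, \emph{Weighted inequalities for product fractional integrals}, arXiv:1702.03870.

\bibitem{SunWang} C. Sun and Z. Wang, \emph{Weighted $L^p$-norm inequality of multi-parameter fractional integration}, arXiv:2310.18649.

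\bibitem{TY} H. Tanaka and K. Yabuta, \emph{The $n$-linear embedding theorem for dyadic rectangles}, arXiv:1710.08059.

\bibitem{Treil} S. Treil, \emph{A remark on two weight estimates for positive dyadic operators}, arXiv:1201.1455.

\bibitem{WWW} L. Wang, Z. Wang and Z. Wang, \emph{Two-weight, two-parameter fractional integration with one side condition}, arXiv:2312.04851.

\end{thebibliography}

\end{document}
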